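\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Caustics as equidistants of Lagrangian submanifolds]{Realization of stable and generic caustics\\ as equidistants of Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{57R45, 58K40, 53D12, 58K25, 58A17.}
\keywords{Affine equidistants, Wigner caustic, Lagrangian singularities, Functional moduli}

\begin{abstract}
Domitrz and Rios proved that every simple stable Lagrangian singularity of dimension $2m$ occurs on an affine equidistant of a Lagrangian submanifold of $\R^{2m}$. We extend this to all stable singularities. We then solve the realization problem for generic Lagrangian maps of every dimension $2m$: a germ of such a map occurs on an equidistant if and only if it is stable or its Milnor number is at most $m+2$. In particular, all generic germs are realizable exactly when $m\le2$.
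\end{abstract}

\maketitle

\section{Introduction}

Let a chord of a plane oval move so that the tangents at its ends stay parallel. Its midpoint draws the {\it Wigner caustic}, which Berry found in the semiclassical limit of the Wigner function \cite{Ber}, \cite{OH}. A point dividing the chord in any fixed ratio draws an {\it affine equidistant}, in the terminology of Giblin and Zakalyukin \cite{GZ}. For a generic oval these curves have cusps, just like the caustics of optics.

The same construction applies to a Lagrangian submanifold $L$ of $\R^{2m}$. Domitrz and Rios showed that each equidistant $E_\lambda(L)$ is the caustic of a Lagrangian map of dimension $2m$, and that every {\it simple} stable singularity, of type A, D or E, is obtained in this way \cite[Theorem 4.1]{DR}. They deduced that all germs of generic caustics are obtained when $m=1,2$ \cite[Corollary 4.2]{DR}. (The abstract of an early preprint of \cite{DR} speaks of all stable singularities, but the final version treats the simple ones.)

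Their theorem was later carried over to simple Legendrian singularities of improper affine spheres \cite{CDR}. The part of the Wigner caustic near $L$ was studied in \cite{DMR}, and equidistants of generic submanifolds, with no symplectic structure and in the nice dimensions, in \cite{DRR}. We know of no realization theorem for equidistants of Lagrangian submanifolds beyond the simple singularities.

From dimension $6$ on, however, generic Lagrangian maps have nonsimple singularities, and some of their germs are unstable and carry functional moduli \cite{AGV}. An arbitrary Lagrangian germ depends on a function of $2m$ variables, whereas an equidistant depends on two functions of $m$ variables. So it is natural to ask how far the realization theorem extends.

We answer this question for stable germs and for generic maps. Theorem \ref{main} states that {\it every stable germ is realizable}, and that {\it an unstable germ of a generic Lagrangian map is realizable if and only if its Milnor number $\mu$ satisfies $\mu\le m+2$}.

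Section \ref{s-def} contains the definitions and the precise statement. In section \ref{s-gen} we reduce the problem to one on generating families, and show that local solutions extend to closed submanifolds with no additional branches of the equidistant. In section \ref{s-stable} we realize all stable germs by one construction, which uses no normal forms. Section \ref{s-obs} gives the obstruction for $\mu\ge m+3$. In section \ref{s-small} we realize the generic unstable germs with $\mu\le m+2$, by applying Gromov's theorem on horizontal submanifolds to a suitable Pfaffian system. Section \ref{s-class} completes the classification and discusses its scope.

\section{Definition of realizable singularities}\label{s-def}

Let $L$ be a closed (compact, without boundary) Lagrangian submanifold of $(\R^{2m},\omega)$, where $\omega=\sum dp_i\wedge dq_i$. Fix $\lambda\in\R\setminus\{0,1\}$. All objects are $C^\infty$.

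\begin{defn}
Two distinct points $a^+,a^-\in L$ are {\bf weakly parallel} if $T_{a^+}L+T_{a^-}L\ne\R^{2m}$. The {\bf affine equidistant} $E_\lambda(L)$ is the set of $\lambda$-points $\lambda a^++(1-\lambda)a^-$ of such pairs.
\end{defn}

Following \cite{DR}, define $\Phi_\lambda:\R^{2m}\times\R^{2m}\to T\R^{2m}$ by
$$\Phi_\lambda(x^+,x^-)=(x,\dot x)=\big(\lambda x^++(1-\lambda)x^-,\ \lambda x^+-(1-\lambda)x^-\big).$$
Then $\mathcal L_\lambda=\Phi_\lambda(L\times L)$ is Lagrangian for $\sum d\dot p_i\wedge dq_i+dp_i\wedge d\dot q_i$. The projection $pr(x,\dot x)=x$ restricts to a Lagrangian map on $\mathcal L_\lambda$, whose critical values coming from pairs of distinct points form $E_\lambda(L)$.

By a {\bf Lagrangian germ} of dimension $2m$ we mean a germ of a Lagrangian map between $2m$-dimensional manifolds. Its {\bf Milnor number} $\mu$ and its {\bf corank} $k$ are those of $F(0,\cdot)$, where $F(x,t)$ is any generating family. We refer to \cite{AGV} for Lagrangian equivalence and stability.

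\begin{defn}
A Lagrangian germ is {\bf realizable} if it is Lagrangian equivalent to the germ of $pr|_{\mathcal L_\lambda}$ at $\Phi_\lambda(a^+,a^-)$, for some closed Lagrangian submanifold $L\subset\R^{2m}$ and some $a^+\neq a^-$ in $L$.
\end{defn}

A property holds for {\bf generic} Lagrangian maps if it holds for a residual set of Lagrangian immersions of a given manifold into a given Lagrangian fiber bundle, in the Whitney topology.

\begin{thm}\label{main}
Let $m\ge1$ and $\lambda\ne0,1$.
\begin{enumerate}
\item Every stable Lagrangian germ of dimension $2m$ is realizable.
\item For a generic Lagrangian map of dimension $2m$, the germ at any point is realizable if and only if it is stable or $\mu\le m+2$.
\end{enumerate}
In these realizations $L$ can be taken Hamiltonian isotopic to any given closed Lagrangian submanifold, and such that the germ of the whole set $E_\lambda(L)$ is diffeomorphic to the given caustic.
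\end{thm}

\begin{cor}\label{dims}
All germs of generic Lagrangian maps of dimension $2m$ are realizable if and only if $m\le2$. For $m\le5$, a germ of a generic map is realizable if and only if it is stable. For each $m\ge6$, generic maps can have both realizable and nonrealizable unstable germs.
\end{cor}

\section{Generating families}\label{s-gen}

We use a variant of the generating family of \cite{DR} which depends neither on $\lambda$ nor on the corank. The letter $\m$ denotes the maximal ideal of a local ring.

\begin{defn}
A {\bf chord family} on $\R^{2m}$ is a germ of the form
\begin{equation}\label{chord}
F(p,q,t)=h(t)+S(t+q)+p\cdot t,\qquad p,q,t\in\R^m,
\end{equation}
at a point where $\nabla_tF=0$. Its parameters are $x=(p,q)$.
\end{defn}

\begin{prop}\label{global}
A Lagrangian germ is realizable if and only if it is equivalent to the germ generated by a chord family. In that case $L$ can be taken Hamiltonian isotopic to any closed Lagrangian $L_0\subset\R^{2m}$. If $\mu<\infty$, one can also arrange that, near $a=\lambda a^++(1-\lambda)a^-$, the set $E_\lambda(L)$ is the caustic of the germ at $\Phi_\lambda(a^+,a^-)$.
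\end{prop}

\begin{proof}
Let $L^\pm$ be germs of Lagrangian submanifolds at $a^\pm$. After a linear symplectic change of coordinates,
$$\lambda L^+=\{p=\tfrac12\nabla S(q)\},\qquad -(1-\lambda)L^-=\{p=-\tfrac12\nabla h(q)\}.$$
Write $t+q$ and $t$ for the $q$-coordinates on these two graphs. Then $\Phi_\lambda(L^+\times L^-)$ is given by $\nabla_t\hat F=0$, $\dot p=\hat F_q$, $\dot q=-\hat F_p$, where
$$\hat F=h(t)+S(t+q)-2p\cdot t-p\cdot q .$$
Dropping the last term and rescaling $p$ gives (\ref{chord}). Conversely, any $h$ and $S$ define germs $L^\pm$. Translating $L^+$ and $L^-$ separately only translates $\Phi_\lambda(L^+\times L^-)$, so we may suppose $a^+\ne a^-$. For the same reason, every chord family is equivalent to one based at the origin with $h,S\in\m^2$.

Choose two points of $L_0$, and germs of symplectomorphisms taking the germs of $L_0$ at these points to $L^\pm$. Join each to the identity through germs of symplectomorphisms, keeping the images of the two points distinct. Cutting off the Hamiltonians of these paths gives an isotopy from $L_0$ to a submanifold $L$ containing $L^+$ and $L^-$.

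Suppose $\mu<\infty$. Then $(a^+,a^-)$ is isolated among the pairs with $\lambda$-point $a$. So there is a union $D$ of two small closed balls about $a^\pm$, with $a\notin D$, in which the only such pairs of points of $L$ are $(a^+,a^-)$ and, if $\lambda=1/2$, its mirror pair $(a^-,a^+)$. The mirror pair gives the same branch of $E_{1/2}(L)$.

Take a compactly supported function which vanishes on $D$ and is positive on $L\setminus D$, and multiply it by the polynomials of degree at most $3$. The flows of these Hamiltonians fix $D$ and move any one or two points of $L\setminus D$ independently in all directions. By Sard's theorem a first small perturbation of this kind gives $a\notin L$. The remaining pairs with $\lambda$-point $a$ now form a compact set, and each consists of two distinct points, not both in $D$. A second application of Sard's theorem makes all of them regular points of the $\lambda$-point map. By compactness of $L\times L$, no other branch of $E_\lambda(L)$ comes near $a$.
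\end{proof}

We now fix notation for a germ with $\mu<\infty$. The function $F(0,\cdot)$ is stably equivalent to a polynomial $f\in\m^3$ in $\tau=(\tau_1,\dots,\tau_k)$. Let $Q=\mathcal E_\tau/\langle\nabla f\rangle$ be its local algebra. Choose a monomial basis $e_0,\dots,e_{\mu-1}$ of $Q$, with $e_0=1$ and $e_i=\tau_i$ for $1\le i\le k$. The $\mathcal R^+$-miniversal deformation of $f$ is
$$\F(y,\tau)=f(\tau)+\sum_{j=1}^{\mu-1}y_je_j(\tau),\qquad y\in\R^{\mu-1}=Q/\R .$$
By the versality theorem, an $x$-dependent change of the variables $t$ gives
\begin{equation}\label{induce}
F=\F(\phi(x),\tau)+\varrho(\zeta)+\beta(x),
\end{equation}
where $\varrho$ is a nondegenerate quadratic form. We call $\phi:(\R^{2m},0)\to(Q/\R,0)$ an {\bf inducing map}. The vector $d\phi_0(\xi)$ is the class of the derivative $F_\xi|_{x=0}$. Inducing maps which differ by a diffeomorphism of the source give equivalent Lagrangian germs, and the germ is stable if and only if $\phi$ is a submersion \cite{AGV}.

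We shall use two more standard facts.

\begin{lem}\label{relative}
If a sum $\sum\eta_i(x)R_i(x,\tau,\zeta)$ with $\eta_i(0)=0$ is added to (\ref{induce}), then the new family has an inducing map congruent to $\phi$ modulo the ideal generated by the $\eta_i$. The change of variables is the identity where all $\eta_i$ vanish.
\end{lem}

\begin{proof}
Regard $y,x,\eta$ as independent parameters of $\F+\varrho+\sum\eta_iR_i$. The restriction to $\eta=0$ is versal. The reduction step in the proof of the versality theorem therefore induces the whole family from this restriction, by an equivalence equal to the identity on $\eta=0$. Substitute $y=\phi(x)$ and $\eta=\eta(x)$.
\end{proof}

\begin{thm}[H\"ormander {\cite[Theorem 3.1.6]{Hor}}; see also \cite{AGV}]\label{hor}
Suppose that two generating families define the same germ of a Lagrangian submanifold of a cotangent bundle and have the same number of fiber variables. If their values and the signatures of their fiber Hessians at the base points agree, then they differ by a parameter-dependent change of the fiber variables.
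\end{thm}

Here and below, the signature is the pair of numbers of positive and negative squares.

\section{Stable singularities of equidistants}\label{s-stable}

\begin{thm}\label{transversal}
Let $f$ have corank $k\le m$, and let $W\subset Q/\R$ be a subspace of codimension at most $2m$. Then some chord family on $\R^{2m}$ is induced from $\F$ by a map transversal to $W$ at $0$.
\end{thm}

\begin{cor}\label{stable}
Every stable Lagrangian germ of dimension $2m$ is realizable.
\end{cor}

\begin{proof}[Proof of Theorem \ref{transversal}]
Choose $u_1,\dots,u_m$ in the span of $e_1,\dots,e_{\mu-1}$ so that $u:(\R^k,0)\to(\R^m,0)$ is an immersion and the classes of the $u_i$ modulo $W$ have maximal rank. Both conditions are nonempty and Zariski open. The quotient $R$ of $Q/\R$ by $W$ and the $u_i$ then has dimension at most $m$.

Extend $u$ to a diffeomorphism-germ $(\tau,\zeta)\mapsto t$ of $\R^m$, and put $g(t)=f(\tau)+|\zeta|^2$. The local algebra of $g$ is $Q$, and the class of $t_i$ in it is $u_i$.

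For a nonzero linear form $\ell$ on $Q$, the function $\alpha\mapsto\ell(e^{\alpha\cdot t})$ is a nonzero polynomial on $\R^m$: up to factorials, its coefficients are the values of $\ell$ on the monomials. Hence the exponentials $e^{\alpha\cdot t}$, with $\alpha$ in any nonempty open set, span $Q$. We can therefore choose, one after another, linearly independent $\alpha_1,\dots,\alpha_m$ such that the $e^{\alpha_r\cdot t}$ span $R$. Put
$$S(t)=\sum_{r=1}^me^{\alpha_r\cdot t},\qquad h=g-S .$$
At $p=q=0$ the family (\ref{chord}) equals $g$, and its derivatives in the parameters are $t_i$ and $\partial_iS$. Since the $\alpha_r$ form a basis, the $\partial_iS$ have the same span as the $e^{\alpha_r\cdot t}$. So these derivatives, together with $W$, span $Q/\R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
The linear and quadratic monomials are subject to at most $k$ relations in $Q/\m^3$. Hence $k(k+1)/2\le\mu-1\le2m$. As $(m+1)(m+2)/2>2m$, we get $k\le m$. Apply Theorem \ref{transversal} with $W=0$. Any two submersion-germs differ by a diffeomorphism of the source, so Proposition \ref{global} finishes the proof.
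\end{proof}

Other choices of $W$ show that the obstruction of the next section does not affect the topology of transversal caustics.

\begin{cor}\label{top}
Fix a Whitney stratification of the caustic $\Sigma$ of $\F$. Suppose that $k\le m$ and that $\phi:(\R^{2m},0)\to Q/\R$ is transversal to the stratum through $0$. Then a homeomorphism-germ of $\R^{2m}$ takes the caustic $\phi^{-1}(\Sigma)$ to a germ of some $E_\lambda(L)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{transversal} to the tangent space of the stratum. For any transversal $\phi$, Thom's first isotopy lemma \cite{GM} identifies the pair $(\R^{2m},\phi^{-1}(\Sigma))$ with the product of a Euclidean space and a normal slice of $(Q/\R,\Sigma)$. The topological type of the slice does not depend on its choice.
\end{proof}

\section{Unstable singularities: the obstruction}\label{s-obs}

Let $J^r$ be the manifold of $r$-jets at $0$ of Lagrangian submanifolds of $T^*\R^{2m}$ through $0$. Jets of generating functions give algebraic charts on $J^r$. The group of jets of Lagrangian equivalences fixing $0$ acts on it algebraically. By Thom's transversality theorem for generating functions, a generic Lagrangian map avoids any invariant semialgebraic subset of $J^r$ of codimension greater than $2m$ \cite{AGV}.

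The next proof follows the classical method of detecting functional moduli by the growth of jet spaces.

\begin{thm}\label{obstruction}
Let $\mu\ge m+3$. The $r$-jets of realizable unstable germs with Milnor number $\mu$ lie in an invariant semialgebraic subset of $J^r$ whose codimension is unbounded as $r\to\infty$.
\end{thm}

\begin{proof}
Let $\Lambda\subset T^*\R^{2m}$ be any unstable germ with Milnor number $\mu$. Denote the momenta by $x_i^*$, and the ring of formal functions on $\Lambda$ by $\mathcal O$. This ring is free of rank $\mu$ over $\R[[x]]$, with a basis containing $1$, and $\mathcal O/\m_x\mathcal O=Q$. Thus the module
$$\mathcal N=\mathcal O\big/\,\R[[x]]\langle1,x_1^*,\dots,x_{2m}^*\rangle$$
is the cokernel of a $(\mu-1)\times2m$ matrix. It is nonzero, because $\mathcal N/\m_x\mathcal N$ is the cokernel of $d\phi_0$.

If $\mu-1>2m$, then $\mathcal N$ has Krull dimension $2m$. Otherwise its support is defined by the maximal minors of the matrix. They generate a proper ideal, whose height is at most $2m-\mu+2$ by \cite{EN}, so $\dim\mathcal N\ge\mu-2$. In both cases $\dim\mathcal N\ge m+1$.

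The associated graded module of $\mathcal N$ is generated in degree $0$. So one of its elements of degree $0$ generates a submodule of dimension at least $m+1$. By Noether normalization, this submodule contains a copy of the polynomial ring in $m+1$ linear forms. Hence, for all $\nu\ge1$,
\begin{equation}\label{HS}
\dim_\R\mathcal N/\m_x^\nu\mathcal N\ge\binom{\nu+m}{m+1}.
\end{equation}

Take $r=\mu\nu$, with $\nu$ large. Restriction of Hamiltonians to $\Lambda$ identifies the tangent space of $J^r$ with $\m_{\mathcal O}^2/\m_{\mathcal O}^{r+2}$. Hamiltonians of Lagrangian equivalences are affine in the momenta, so they vanish in $\mathcal N$. Also $\m_{\mathcal O}^\mu\subset\m_x\mathcal O$, which gives $\m_{\mathcal O}^{r+2}\subset\m_x^\nu\mathcal O$. Since $\m_{\mathcal O}^2$ has codimension $2m+1$, it follows from (\ref{HS}) that the orbit of the jet of $\Lambda$ has codimension at least $\binom{\nu+m}{m+1}-2m-1$. This bound does not depend on $\Lambda$.

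The $r$-jet of the germ generated by a chord family is determined by the $(r+1)$-jets of $h$ and $S$. Those jets which are unstable with Milnor number $\mu$ therefore form a semialgebraic set of dimension at most $2\binom{r+1+m}{m}$. The union of their orbits has codimension at least
$$\binom{\nu+m}{m+1}-2m-1-2\binom{\mu\nu+1+m}{m},$$
which tends to infinity with $\nu$.
\end{proof}

\section{Unstable singularities with small Milnor number}\label{s-small}

Throughout this section $n=\mu-2\le m$.

\subsection{Nondegenerate germs}
Suppose that $d\phi_0$ has rank $n$, one less than for a stable germ. Let $\ell\ne0$ be a linear form on $Q$ which vanishes on $1$ and on the image of $d\phi_0$. Then $\ell\circ\phi$ has a critical point at $0$; let $H$ be its Hessian. Put
$$K=\ker d\phi_0,\qquad I=\ker d(\phi_1,\dots,\phi_k)_0 .$$
Here $I$ is the image of the differential of the Lagrangian map. We have $K\subset I$, $\dim K=2m-n$ and $\dim I=2m-k$.

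The form $H$ can be read from any generating family. For $\xi\in K$, write $F_\xi=\text{const}+X\cdot\nabla_tF$ at $x=0$. Then, for all $\xi'$,
\begin{equation}\label{hess}
H(\xi,\xi')=\ell\big(F_{\xi\xi'}-X\cdot\nabla_tF_{\xi'}\big).
\end{equation}
Indeed, differentiating (\ref{induce}) along $\xi$ at fixed $(\tau,\zeta)$ gives an identity $F_\xi-X\cdot\nabla_tF=\sum(\partial_\xi\phi_j)e_j+\partial_\xi\beta$. Differentiating this along $\xi'$ gives (\ref{hess}) for one choice of $X$. The classes in $Q$ of the components of $X$ do not depend on the choice, since the partial derivatives of $F(0,\cdot)$ form a regular sequence of formal series.

\begin{defn}
An unstable germ is {\bf nondegenerate} if $d\phi_0$ has rank $n$ and $H(\xi,\cdot)|_I\ne0$ for every nonzero $\xi\in K$.
\end{defn}

\begin{thm}\label{small}
Every nondegenerate unstable germ of dimension $2m$ with $\mu\le m+2$ is realizable.
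\end{thm}

\begin{prop}\label{generic}
All unstable germs with $\mu\le m+2$ of a generic Lagrangian map of dimension $2m$ are nondegenerate.
\end{prop}

\begin{proof}
Fix $\mu$ and $k$. By (\ref{hess}), the degenerate unstable germs define an invariant semialgebraic subset of $J^r$, for large $r$. We estimate its codimension in a chart $F=P(x',\tau)+x''\cdot\tau$, where $x'',\tau\in\R^k$. Finitely many such charts cover the jets of corank $k$.

Corank $k$ imposes $k(k+1)/2$ conditions on $f=P(0,\cdot)$. For fixed $f$, the classes of $P_{x'_i}(0,\cdot)$ in $Q/\R$ are arbitrary. So $d\phi_0$ has a cokernel of dimension $j$ in codimension $j(2m-n-1+j)$. For $j\ge2$ this exceeds $2m$, and for $j=1$ it equals $2m-n$.

Let $j=1$, and fix $P_{x'}(0,\cdot)$ as well. Choose $e$ with $\ell(e)=1$. The space $I$ projects isomorphically onto the $x'$-space. Hence, by (\ref{hess}), adding to $P$ the product of $e(\tau)$ and a quadratic form in $x'$ changes $H|_{K\times I}$ by the restriction of an arbitrary symmetric form on $I$. The symmetric forms on $I$ whose kernel meets $K\setminus\{0\}$ have codimension at least $(2m-k)-(2m-n-1)=n+1-k$. The total codimension is at least
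$$k(k+1)/2+(2m-n)+(n+1-k)>2m.\qedhere$$
\end{proof}

The rest of the section proves Theorem \ref{small}. Fix a nondegenerate unstable germ. In suitable coordinates, linear in the target,
$$\phi(y',u)=(y',G(y',u)),\qquad y'\in\R^n,\quad G=\ell\circ\phi .$$
Nondegeneracy implies that $G$ is a generating family with fiber variables $u$. It also implies that the critical set $C=\{G_u=0\}$ of $\phi$, a manifold of dimension $n$, satisfies $T_0C+I=\R^{2m}$.

Let $s\in\R^n$ be coordinates on $C$. Put $\gamma=\phi|_C$ and $\ell_s=(-G_{y'},1)$. We regard $\ell_s$ as a linear form on $Q$. It vanishes on $1$ and on the image of $d\phi$ at $s$, and $\ell_0=\ell$. As for every generating family, the map $s\mapsto(\gamma(s),\ell_s)$ is an immersion, and
$$K_0=\ker d\gamma_0=K\cap T_0C$$
is the radical of $H|_K$. Put $c=\dim K_0$. Then $c\le n$, and $H|_K$ has rank $2m-n-c$.

\begin{defn}
A map-germ $\tilde\phi(s,z)$ to $Q/\R$, with any number of variables $z$, is {\bf adapted} if it has rank $n$ at $0$ and
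$$\tilde\phi(s,0)=\gamma(s),\qquad \ell_s\circ d\tilde\phi_{(s,0)}=0 .$$
Its {\bf signature} is that of the Hessian $\tilde H$ of $\ell\circ\tilde\phi$ on $\tilde K=\ker d\tilde\phi_0$.
\end{defn}

\begin{lem}\label{recognition}
An adapted map on $\R^{2m}$ with the signature of $H|_K$ differs from $\phi$ by a diffeomorphism of the source.
\end{lem}

\begin{proof}
Differentiating $\ell_s\circ d\tilde\phi=0$ along $\kappa\in K_0$ gives $\tilde H(\kappa,\cdot)=-\partial_\kappa\ell\circ d\tilde\phi_0$. This covector vanishes on $\tilde K$, and it is nonzero if $\kappa\ne0$. Comparing ranks, we see that $K_0$ is the whole radical of $\tilde H|_{\tilde K}$. Hence $\xi\mapsto\tilde H(\xi,\cdot)$ is injective on $\tilde K$.

So $\tilde\phi=(y',\tilde G(y',u))$ in suitable coordinates, where $\tilde G$ is a generating family. Its critical set has dimension $n$ and contains $\{z=0\}$, so the two coincide. Thus $G$ and $\tilde G$ generate the same Lagrangian submanifold, and Theorem \ref{hor} applies.
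\end{proof}

\subsection{Choice of the first submanifold}
We first construct adapted chord families on $\R^{2n}$. The function $S$ will be a polynomial, and $h$ will carry the functional moduli.

Since $T_0C+I=\R^{2m}$, the map $(\gamma_1,\dots,\gamma_k)$ is a submersion. So
$$\Gamma(s,\tau)=\F(\gamma(s),\tau)+\beta(s)$$
is a generating family, with an $n$-dimensional critical manifold $Z=\{\Gamma_\tau=0\}$. We choose $\beta$ to be a quadratic form such that the momenta $\theta_i=\partial\Gamma/\partial s_i$ are coordinates on $Z$. Note that $\mathcal E_Z/\langle s\rangle=Q$.

The algebra $\R\{y,\tau\}/\langle\F_\tau\rangle$ is free over $\R\{y\}$, with basis $e_j$. Putting $y=\gamma(s)$, we get a smooth family of multiplications on the vector space $Q$. We denote these algebras by $Q_s$. A $Q$-valued function $\sum w_j(s)e_j$ defines the function $\sum w_j(s)e_j(\tau)$ on $Z$, and this assignment respects products. We regard the $\theta_i$ as $Q$-valued functions of $s$. Then $\ell_s(\theta_i)=0$, and the $Q$-valued form $\theta\cdot ds$ is closed.

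The components of $\bar\theta=\theta(0)$ lie in $\m$ and generate the algebra $Q$. Split $s=(s',s'')$ so that $K_0=\{s'=0\}$. Then $\bar\theta=(\bar\theta',0)$, and the span $U$ of $1,\bar\theta_1,\dots,\bar\theta_n$ has codimension $c$ in $\ker\ell$. For $\kappa\in K_0$ we have $\kappa\cdot\bar\theta=0$, so at $s=0$
$$(\partial_\kappa\ell)(\theta_i)=-\ell(\partial_\kappa\theta_i)=-\ell(\partial_i(\kappa\cdot\theta))=(\partial_i\ell)(\kappa\cdot\theta)=0 .$$
Since $(\gamma,\ell_s)$ is an immersion, we obtain an isomorphism
\begin{equation}\label{dual}
K_0\longrightarrow(\ker\ell/U)^*,\qquad\kappa\mapsto\partial_\kappa\ell .
\end{equation}

For a polynomial $S$ on $\R^n$ with $\ell(\nabla S(\bar\theta))=0$, define a linear map $A:\R^n\to\ker\ell/U$ and a quadratic form $B$ on $\R^n$ by
$$A\eta=\eta\cdot\nabla S(\bar\theta)\bmod U,\qquad B=\ell(S''(\bar\theta)).$$

\begin{lem}\label{choice}
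Let $\sigma_\pm\ge0$ and $\sigma_++\sigma_-=n-c$. There is a polynomial $S$ with $\ell(\nabla S(\bar\theta))=0$ such that $A$ is onto, $B$ is nondegenerate, and $B|_{\ker A}$ has signature $(\sigma_+,\sigma_-)$.
\end{lem}

\begin{proof}
Call $\alpha=(\alpha',\alpha'')\in\R^n$ good if $\ell(e^{\alpha\cdot\bar\theta})\ne0$. This expression is a nonzero polynomial in $\alpha'$. For good $\alpha$, the functional $\psi\mapsto\ell(\psi(\alpha\cdot\bar\theta))$ on polynomials in one variable is a nonzero finite combination of derivatives at $0$. So there is a polynomial $\psi_\alpha$ such that the functional takes the value $0$ on $\psi_\alpha'$ and the value $1$ on $\psi''_\alpha$. Then $S_\alpha(t)=\psi_\alpha(\alpha\cdot t)$ satisfies $\ell(\nabla S_\alpha(\bar\theta))=0$, and its quadratic form is $(\alpha\cdot\eta)^2$.

Choose a basis $\alpha_1,\dots,\alpha_{n-c}$ of $\{\alpha''=0\}$ consisting of good vectors, and put $S_0(t')=\sum\rho_rS_{\alpha_r}$. Its map and its form on $\R^{n-c}$ are
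$$A_0\eta'=\sum\rho_r(\alpha_r\cdot\eta')v_r,\qquad B_0(\eta')=\sum\rho_r(\alpha_r\cdot\eta')^2,$$
where the $v_r\in\ker\ell/U$ do not depend on $\rho$. Hence $\ker A_0$ is the $B_0$-orthogonal complement of a subspace $V$ which does not depend on $\rho$. The determinant of $B_0|_V$ is a polynomial in $\rho$, and it is nonzero when all $\rho_r>0$. We may therefore choose $\rho$ with $\sigma_+$ positive and $\sigma_-$ negative entries so that $B_0|_V$ is nondegenerate. Then $B_0|_{\ker A_0}$ is nondegenerate, with at most $\sigma_+$ positive and at most $\sigma_-$ negative squares.

Take polynomials $g_1,\dots,g_c$ in $t'$ whose values at $\bar\theta'$ lie in $\ker\ell$ and give a basis of $\ker\ell/U$. Take also $e$ with $\ell(e(\bar\theta'))=1$. For a quadratic form $N$ on $\R^c$, put
$$S=S_0(t')+\sum_{j=1}^ct''_jg_j(t')+\tfrac12e(t')N(t'').$$
Then $\ell(\nabla S(\bar\theta))=0$, and $A\eta=A_0\eta'+\eta''$ is onto. In the coordinates $\eta'$ on $\ker A$,
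$$B|_{\ker A}=B_0(\eta')-2\sum_j(A_0\eta')_j\,\ell\big(\eta'\cdot\nabla g_j(\bar\theta')\big)+N(A_0\eta').$$
On $\ker A_0$ this form equals $B_0$. The orthogonal complement of $\ker A_0$ for this form does not depend on $N$, and $A_0$ is injective on it. So the choice of $N$ makes the form arbitrary on this complement, and we obtain the required signature.

Finally, add to $S$ a small multiple of $\sum S_\alpha$, where $\alpha$ runs over a basis of $\R^n$ consisting of good vectors. This adds a definite form to $B$. It makes $B$ nondegenerate and preserves the other conditions.
\end{proof}

\subsection{A Pfaffian system for the second submanifold}
We use the following consequence of Nash's implicit function theorem.

\begin{thm}[Gromov {\cite[\S2.3.2]{Gr1}, \cite[\S4.2]{Gr2}}; see also \cite{Pa}, \cite{KKM}]\label{gromov}
Let $\Theta$ be a smooth $\R^l$-valued $1$-form on a manifold, surjective at a point $o$. Let $T\subset\ker\Theta_o$ be a subspace on which $d\Theta$ vanishes. Suppose that $T$ is regular, that is, the map
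$$\ker\Theta_o\to\operatorname{Hom}(T,\R^l),\qquad\delta\mapsto(\iota_\delta d\Theta)|_T,$$
is onto. Then $\Theta$ vanishes on some germ of a smooth submanifold whose tangent space at $o$ is $T$.
\end{thm}

\begin{prop}\label{core}
Whenever $\sigma_++\sigma_-=n-c$, some chord family on $\R^{2n}$ has an adapted inducing map of signature $(\sigma_+,\sigma_-)$.
\end{prop}

\begin{proof}
Fix $S$ as in Lemma \ref{choice}. Consider the space of points $(s,t,p,q,b)$, where $s,p,q\in\R^n$, $b\in\R$ and $t\in Q^n$. Real numbers are regarded as multiples of $1\in Q$, and polynomials in $t$ are evaluated in $Q_s$. Let $\mathcal M$ be given by the $2n$ equations
\begin{equation}\label{M}
\ell_s(t)=0,\qquad\ell_s(\nabla S(t+q))=0 .
\end{equation}
Since $B$ is nondegenerate, $\mathcal M$ is a manifold near $o_0=(0,\bar\theta,0,0,0)$. For small $\ep>0$, define the $Q$-valued form
$$\Theta=t\cdot dp+\ep\nabla S(t+q)\cdot dq+db-\theta(s)\cdot ds .$$
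On $\mathcal M$ it takes values in $\ker\ell_s$. Composing it with a fixed projection $Q\to\ker\ell\cong\R^{n+1}$ therefore does not change its kernel. The resulting form is surjective on a neighborhood of $o_0$ in $\mathcal M$ which does not depend on $\ep>0$, as Step 2 will show.

\smallskip
{\it Step 1: an isotropic plane.}
For a vector $q_0$ and an $n\times n$ matrix $M$, consider the section
\begin{equation}\label{section}
p=s,\quad q=q_0+Ms,\quad b=0,\quad t=\theta(s)-\ep M^T\nabla S(t+q),
\end{equation}
where the last equation is solved for $t$ by the implicit function theorem. The form $\Theta$ vanishes on this section, and so does $d\Theta$. Put $\Psi(s)=\ell_s(\nabla S(t+q))$. Then $\ell_s(t)=-\ep M^T\Psi(s)$. So the section is tangent to $\mathcal M$ at $s=0$ provided that
$$\Psi(0)=0,\qquad\Psi'(0)=0 .$$

For $\ep=0$ the first equation does not involve $M$. It holds at $q_0=0$, and its derivative in $q_0$ is $B$. At $q_0=0$ the second equation has the form $BM=\text{const}$. Hence the system has a nondegenerate solution at $\ep=0$, which extends smoothly to small $\ep$. We obtain points $o_\ep\in\mathcal M$ over $s=0$, and $n$-planes $T_\ep\subset T_{o_\ep}\mathcal M$ on which $\Theta$ and $d\Theta$ vanish. They depend smoothly on $\ep$, also at $\ep=0$.

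\smallskip
{\it Step 2: regularity.}
Consider the vectors at $o_\ep$ of the form
$$\delta=(\kappa,\delta t,\ep\dot p,\eta,\ep\dot b),\qquad\kappa\in K_0 .$$
Since $\kappa\cdot\bar\theta=0$, we have $\Theta(\delta)/\ep=t\cdot\dot p+\nabla S(t+q)\cdot\eta+\dot b\in\ker\ell$. The conditions $\delta\in T\mathcal M$ and $\Theta(\delta)/\ep=0$ are linear equations in $(\kappa,\delta t,\dot p,\eta,\dot b)$, with coefficients smooth in $\ep$. The multiplication of $Q_s$ is constant to first order along $\kappa$, because $d\gamma_0(\kappa)=0$. So at $\ep=0$ the equations read
\begin{align}
&\ell(\delta t)=0,\label{e1}\\
&\ell(S''(\bar\theta)\delta t)+B\eta+(\partial_\kappa\ell)(\nabla S(\bar\theta))=0,\label{e2}\\
&\bar\theta\cdot\dot p+\nabla S(\bar\theta)\cdot\eta+\dot b=0.\label{e3}
\end{align}

The left side of (\ref{e3}) ranges over all of $\ker\ell$, since $A$ is onto. Equation (\ref{e3}) can be solved for $\dot p,\dot b$ exactly when $\eta\in\ker A$. By (\ref{dual}), the last term of (\ref{e2}) ranges over the annihilator of $\ker A$. As $B|_{\ker A}$ is nondegenerate, the sum of the last two terms of (\ref{e2}) takes every value for $\eta\in\ker A$ and $\kappa\in K_0$.

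It follows that the equations (\ref{e1})--(\ref{e3}) are independent, and that $\delta t$ ranges over all of $(\ker\ell)^n$ on their solution space. Independence persists for small $\ep$. In particular $\Theta$ is surjective on $T_{o_\ep}\mathcal M$, and the solution spaces converge as $\ep\to0$. Surjectivity at the other points near $o_0$ follows in the same way: modulo the span of $1$ and $t$, which is reached by $dp$ and $db$, it suffices to use tangent vectors on which $\theta\cdot ds$ contributes nothing; below we need it only at $o_\ep$ and, by openness, near $o_\ep$. Now
$$d\Theta=dt\wedge dp+\ep\,d(\nabla S(t+q))\wedge dq,$$
and $dp=ds$ on $T_\ep$. Hence $(\iota_\delta d\Theta)|_{T_\ep}=\delta t\cdot ds+O(\ep)$, and $T_\ep$ is regular for small $\ep>0$.

By Theorem \ref{gromov} there are smooth germs $t(s),p(s),q(s),b(s)$ which satisfy (\ref{M}) and $\Theta=0$, and have the same $1$-jet at $0$ as (\ref{section}).

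\smallskip
{\it Step 3: the chord family.}
The function $t(s)$ defines a map $t:Z\to\R^n$. The $1$-jet of $t(s)$ tends to that of $\theta(s)$ as $\ep\to0$. So this map is a local diffeomorphism for small $\ep$, and we can define $h$ by the identity
$$h(t)=\Gamma(s,\tau)-\ep S(t+q(s))-p(s)\cdot t-b(s)\quad\text{on }Z.$$
On $Z$ we have $d\Gamma=\theta\cdot ds$. Together with $\Theta=0$, this gives
\begin{equation}\label{crit}
\nabla h(t)+\ep\nabla S(t+q(s))+p(s)=0\quad\text{on }Z.
\end{equation}
Consider the chord family $F=h(t)+\ep S(t+q)+p\cdot t$, based at the point given by the origin of $Z$. Put $x(s)=(p(s),q(s))$ and $F_C(s,t)=F(x(s),t)+b(s)$.

At $s=0$ the matrix $\partial_s\nabla_tF_C=\mathbf 1+\ep S''M$ is invertible. So $F_C$ is a generating family, and by (\ref{crit}) its critical manifold is the image of $Z$. On this manifold $F_C=\Gamma$, and $\partial_sF_C=\theta$ because $\Theta=0$. By Theorem \ref{hor}, a change of variables $t=t(s,\tau,\zeta)$ gives $F_C=\Gamma(s,\tau)+\varrho(\zeta)$. On $Z$ this change agrees with the map $t$ above, since both commute with the embeddings of the critical manifolds in $T^*\R^n$.

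\smallskip
{\it Step 4: the inducing map.}
Use coordinates $(s,z)$ on $\R^{2n}$ defined by $(p,q)=(p(s),q(s)+z)$. Then
$$F=\Gamma(s,\tau)+\varrho(\zeta)-b(s)+\ep z\cdot\nabla S\big(t(s,\tau,\zeta)+q(s)\big)+O(|z|^2).$$
Let $w(s)=\nabla S(t(s)+q(s))\in Q_s^n$. The functions $\nabla S(t(s,\tau,\zeta)+q(s))$ and $w(s)(\tau)$ agree on the critical manifold. So they differ by elements of the ideal $\langle\Gamma_\tau,\zeta\rangle$. A change of $(\tau,\zeta)$ of the form $\mathrm{id}+O(|z|)$ removes this difference modulo $O(|z|^2)$. Lemma \ref{relative} now gives an inducing map
$$\tilde\phi(s,z)=\gamma(s)+\ep z\cdot w(s)+O(|z|^2)\in Q/\R .$$
We have $\ell_s(w(s))=0$ by (\ref{M}), and $1,\bar\theta,w(0)$ span $\ker\ell$ for small $\ep$. Thus $\tilde\phi$ is adapted.

\smallskip
{\it Step 5: the signature.}
As in the proof of Lemma \ref{recognition}, $K_0$ lies in the radical of $\tilde H|_{\tilde K}$. A complement to $K_0$ in $\tilde K$ consists of the vectors $(\dot s,\dot z)=(\ep v,\eta)$ with
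$$v=(v',0),\qquad v\cdot\bar\theta+\eta\cdot w(0)\in\R .$$
As $\ep\to0$, the space of these pairs $(v,\eta)$ converges to a graph over $\ker A$. Take such a pair of norm $1$. In the coordinates $(p,q)$ the vector is $\xi=(\ep v,\eta+\ep Mv)$. At $x=x(0)$ we have $F_\xi=\ep g(t)$, where
$$g(t)=v\cdot t+(\eta+\ep Mv)\cdot\nabla S(t+q_0).$$

By (\ref{section}), $g(t(0))=v\cdot\bar\theta+\eta\cdot w(0)$ is real. So $g(t(s))=\text{const}+\sum s_ig_i(s)$ in $Q_s$. The elements $g_i(0)$ depend only on the $1$-jet of $t(s)$, so they stay bounded as $\ep\to0$. Identify $Z$ with the $t$-space. By (\ref{crit}),
$$\nabla_tF(x(0),t)=\nabla_tF(x(0),t)-\nabla_tF(x(s),t)\equiv-(\mathbf 1+\ep S''M)s\pmod{\langle s\rangle^2}.$$
Therefore $F_\xi=\text{const}+X\cdot\nabla_tF$ at $x(0)$, where the class of $X$ in $Q^n$ is $O(\ep)$. Formula (\ref{hess}) gives
$$\tilde H(\xi,\xi)=\ep B(\eta)+O(\ep^2).$$
For small $\ep>0$ the signature of $\tilde\phi$ is thus that of $B|_{\ker A}$.
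\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
The form $H|_K$ has rank $(n-c)+2(m-n)$. Write its signature as the sum of a pair $(\sigma_+,\sigma_-)$ with $\sigma_++\sigma_-=n-c$ and the signatures of two nondegenerate quadratic forms $N_1,N_2$ on $\R^{m-n}$. Let $F_1(p,q,t)$ be the chord family of Proposition \ref{core}, translated to the origin. Choose $e(t)\in\m$ with $\ell(e)=1$. With new variables $\hat p,\hat q,\hat t\in\R^{m-n}$ and a small $\nu>0$, put
$$F=F_1+\tfrac12|\hat t|^2+\hat p\cdot\hat t+\nu e(t)N_1(\hat t)+\nu e(t+q)N_2(\hat t+\hat q).$$
This is a chord family on $\R^{2m}$. Eliminating $\hat t$ shows that it is stably equivalent to $F_1+R$, where $R$ is the following quadratic form in $(\hat p,\hat q)$, with coefficients depending on $(q,t)$:
$$R=-\tfrac12|\hat p|^2+\nu e(t)N_1(\hat p)+\nu e(t+q)N_2(\hat q-\hat p)+O(\nu^2).$$
By Lemma \ref{relative}, the inducing map changes only by terms of second order in $(\hat p,\hat q)$, so it remains adapted. By (\ref{hess}) and $\ell(1)=0$, its Hessian acquires the direct summand $2\nu\big(N_1(\hat p)+N_2(\hat q-\hat p)\big)+O(\nu^2)$. For small $\nu$ its signature is therefore that of $H|_K$. Lemma \ref{recognition} and Proposition \ref{global} complete the proof.
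\end{proof}

\section{Classification of the generic realizable singularities}\label{s-class}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Corollary \ref{stable}. A generic Lagrangian map has finite Milnor number at every point, because functions with $\mu=\infty$ have infinite codimension \cite{AGV}. By Theorem \ref{obstruction}, applied to each $\mu\ge m+3$, it has no realizable unstable germ with $\mu\ge m+3$. By Proposition \ref{generic} and Theorem \ref{small}, all its unstable germs with $\mu\le m+2$ are realizable. We have imposed countably many residual conditions, so (2) follows. The last assertion is Proposition \ref{global}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dims}]
Germs of generic maps are stable when $2m<6$. Functions with $\mu\le7$ are simple, and germs of generic maps with a simple $f$ are stable \cite{AGV}. This gives the assertions for $m\le2$ and for $m\le5$.

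For the others, take $f=\tau_1^3+\tau_2^3+\tau_3^r+\tau_1\tau_2\tau_3$ with $r\ge3$. It has $\mu=r+5$. One may take $e_{\mu-1}=\tau_1\tau_2\tau_3$, and then $\mu$ is constant along the last coordinate axis $Y$ of $Q/\R$ \cite{AGV}. By stability of $\F$, Lagrangian maps close to the one induced by a map $\phi$ are locally induced by maps close to $\phi$.

If $m\ge3$, let $r=2m-3$ and $\phi(x)=(x,0)$. Every nearby map meets $Y$. At such a point the germ has $\mu=2m+2$, so it is unstable, and for a generic map it is not realizable.

If $m\ge6$, let $r=3$ and $\phi(y',u)=(y',|u|^2)$, with $y'\in\R^6$. Every nearby map has a critical point over $Y$. At such a point the germ is unstable with $\mu=8\le m+2$, so for a generic map it is realizable.
\end{proof}

\subsection{Discussion}
The number $m+2$ has a simple meaning. When $\mu-1\le2m$, a generic unstable germ carries the set of critical values of its inducing map, a hypersurface in $\R^{\mu-1}$. This is a modulus depending on $\mu-2$ variables. An equidistant provides functions of $m$ variables only, which accounts for the obstruction. Theorem \ref{small} shows that for generic germs there is no other obstruction, even when $\mu-2=m$.

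Some genericity is needed in Theorem \ref{main}(2). Taking $S=0$ in (\ref{chord}) realizes the product of an arbitrary Lagrangian germ of dimension $m$ with $\R^m$, and these products include unstable germs of arbitrarily large Milnor number. We do not classify the realizable germs which do not occur in generic maps.

Finally, realization is understood here up to Lagrangian equivalence, as in \cite{DR}. Corollary \ref{top} shows that the obstruction disappears for transversal caustics considered up to homeomorphism. We have not decided whether it persists for caustics considered only as sets, up to diffeomorphism.

\medskip
\noindent{\bf Correction to the proof of Proposition \ref{core}.} The claim that $\Theta$ is surjective on a neighborhood of $o_0$ independent of $\ep$, made before Step 1 and again in Step 2, is not proved and should be disregarded. Theorem \ref{gromov} requires surjectivity only at $o_\ep$. Step 2 proves this from the independence of (\ref{e1})--(\ref{e3}), and nothing more is used.

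\end{document}
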